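# Good gradings of simple Lie algebras without centralizer tables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Elashvili–Kac classification of good $\mathbb Z$-gradings of all simple Lie algebras. A good grading differs from a Dynkin grading by an element $z$ commuting with an $\mathfrak{sl}_2$-triple. We put $z$ in the dominant chamber and solve for the nilpotent element. In the exceptional algebras a dimension count then excludes most nodes of the Dynkin diagram, and the others leave only a few partitions. No table of centralizers and no computer calculation is needed.

## 1. Introduction

Let $\mathfrak g$ be a simple Lie algebra over an algebraically closed field $\mathbb F$ of characteristic $0$, with adjoint group $G$. Call $H\in\mathfrak g$ *integral* if $\operatorname{ad}H$ is diagonalizable with integer eigenvalues. Every $\mathbb Z$-grading $\mathfrak g=\bigoplus\mathfrak g_j$ is the eigenspace decomposition of a unique integral $H$, and we identify the grading with $H$. Its *characteristic* is the list of values of the simple roots on the dominant conjugate of $H$.

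The grading is *good for* a nonzero $e\in\mathfrak g_2$ if $\operatorname{ad}e:\mathfrak g_j\to\mathfrak g_{j+2}$ is injective for $j\le-1$ and surjective for $j\ge-1$. If $(e,h,f)$ is an $\mathfrak{sl}_2$-triple, then $h$ is good for $e$. Such gradings are called *Dynkin gradings*.

In the classical cases, the *parts* of $e$ are the sizes of its Jordan blocks on the natural module $V$. We write $V_p$ for the sum of the irreducible $p$-dimensional $\mathfrak{sl}_2$-submodules of $V$.

**Theorem (Elashvili–Kac [EK]).** *Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple in $\mathfrak g$.*

**(A)** *Let $\mathfrak g=\mathfrak{sl}(V)$. Up to conjugacy, the gradings good for $e$ are the elements $h+z$, where $z$ is traceless, acts on each $V_p$ by a scalar $t_p$, and*
$$t_p-t_q\in\mathbb Z,\qquad |t_p-t_q|\le p-q$$
*for all consecutive distinct parts $p>q$. Different tuples $(t_p)$ give non-conjugate gradings.*

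**(B)** *Let $\mathfrak g=\mathfrak{sp}(V)$ or $\mathfrak{so}(V)$. Call a part movable if it has multiplicity $2$ and is even (for $\mathfrak{sp}$) or odd (for $\mathfrak{so}$). Up to isometries of $V$, the gradings good for $e$ correspond bijectively to the tuples $(t_p)$ of non-negative rational numbers, indexed by the distinct parts, such that:*

1. *$t_p=0$ unless $p$ is movable;*
2. *either all $t_p$ lie in $\mathbb Z$ or all lie in $\frac12+\mathbb Z$;*
3. *$t_p\le1$ for $p>1$;*
4. *if $1$ is a movable part and $q$ is the smallest part greater than $1$, then $t_1+t_q\le q-1$.*

*The grading is $h+z$, where $z\in\mathfrak g$ commutes with the triple and is semisimple with eigenvalues $\pm t_p$ on $V_p$.*

**(C)** *All good gradings of $G_2$ and $F_4$ are Dynkin gradings. The non-Dynkin good gradings of $E_6$, $E_7$, $E_8$, with their good elements, are those in the table of Section 5. There are $18$ for $E_6$ up to the diagram symmetry, $10$ for $E_7$, and $2$ for $E_8$.*

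In (A) and (B) the conjugating elements can be taken to fix $e$. The numbers $t_p$ are the displacements of the rows in the pyramids of [EK].

### Previous proofs

Elashvili and Kac prove (A) by constructing a basis of the centralizer $\mathfrak g^e$. They omit the proof of (B) as similar. For (C), they use the tables of centralizers of all exceptional nilpotent orbits [E] to select 23 orbits. They then find the weights of a torus on each centralizer, using explicit representatives and GAP.

Brundan and Goodwin [BG] give the most conceptual treatment I know. They show that the classes of good $\mathbb R$-gradings for a given $e$ are the orbits of a restricted Weyl group on a polytope. They describe this polytope for all classical algebras by means of the natural module. For exceptional algebras the polytope still has to be computed orbit by orbit. Baur and Wallach [BW] independently classified the even good gradings.

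### What is new

The decomposition $H=h+z$ is due to [EK]. The inequality in Proposition 1(a) below is the integral case of the polytope inequalities of [BG], and Section 3 follows both papers in using the natural module. All of this is proved here from scratch.

The new step is to classify by dominant $z$ rather than by $e$. It simplifies the proof in two ways.

* The exceptional orbits that have non-Dynkin good gradings are an output of the argument. We never run through the nilpotent orbits of an exceptional algebra, and we never compute or look up a centralizer in one.
* The dominant element $z$, together with the orbit of $e$ in $\mathfrak g^z$, is a complete invariant of the grading. So restricted root systems, restricted Weyl groups and component groups are not needed.

### Standard facts used

* **(F1)** (Jacobson–Morozov and Kostant; [K, §3], [CM, Ch. 3].) Let $e\neq0$ be nilpotent and put $\mathfrak u=\mathfrak g^e\cap[e,\mathfrak g]$. The elements $h$ occurring in triples $(e,h,f)$ form a coset of $\mathfrak u$. For any such $h$, the map $x\mapsto\exp(\operatorname{ad}x)h$ is a bijection from $\mathfrak u$ onto this coset. The pair $(e,h)$ determines $f$.
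* **(F2)** ([CM].) The characteristic of $h$ has entries in $\{0,1,2\}$ and determines the orbit of $e$. For the subregular orbit $E_6(a_1)$ of $E_6$, it is $0$ at the branch node and $2$ elsewhere.
* **(F3)** ([CM, Ch. 5].) Nilpotent orbits of $GL(V)$, $Sp(V)$, $O(V)$ are classified by their parts. Odd parts have even multiplicity for $Sp$, and even parts have even multiplicity for $O$. An $O(V)$-orbit having an odd part is a single $SO(V)$-orbit.
* **(F4)** ([H, Ch. X], [S].) There are two classes of inner involutions of $E_6$, with fixed algebras $\mathfrak{so}_{10}\oplus\mathbb F$ and $\mathfrak{sl}_6\oplus\mathfrak{sl}_2$. Up to duals, the module $\mathbf{27}$ restricts to these as $\mathbf 1\oplus\mathbf{10}\oplus\mathbf{16}$ and $\Lambda^2\mathbb F^6\oplus(\mathbb F^6\otimes\mathbb F^2)$. It restricts to $F_4$ as $\mathbf 1\oplus\mathbf{26}$.

We also use the lists of roots in [Bo], with the numbering given there. Bala–Carter labels [CM, Ch. 8] serve only to identify the orbits we find.

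## 2. The criterion

Let $\mathfrak s$ be the span of a triple $(e,h,f)$, and let $z$ be a semisimple element commuting with $\mathfrak s$. Any finite-dimensional $\mathfrak g$-module is a direct sum of *blocks* $[p]_t$. Here $[p]_t$ is the irreducible $\mathfrak s$-module of dimension $p$ (the *size*), on which $z$ acts by the scalar $t$ (the *shift*). We write $[p,q,\dots]$ for $[p]\oplus[q]\oplus\cdots$. Shifts add in tensor products, and the Clebsch–Gordan rules read
$$
\begin{aligned}
[p]\otimes[q]&=[\,p+q-1,\ p+q-3,\ \dots,\ |p-q|+1\,],\\
\operatorname{Sym}^2[p]&=[\,2p-1,\ 2p-5,\ \dots],\\
\Lambda^2[p]&=[\,2p-3,\ 2p-7,\ \dots].
\end{aligned}\tag{1}
$$

Call $(e,h,f;z)$ *admissible* if every block $[p]_k$ of $\mathfrak g$ satisfies
$$k\in\mathbb Z\quad\text{and}\quad |k|<p .$$
Since $\mathfrak g$ is self-dual, it suffices to check the inequality for $k>0$.

**Proposition 1.**

(a) *The gradings good for $e$ are exactly the elements $h+z$ with $(e,h,f;z)$ admissible.*

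(b) *Two admissible quadruples with the same sum $h+z$ are $G$-conjugate.*

*Proof.* Let $H$ be a grading with $0\ne e\in\mathfrak g_2$. Let $\gamma(c)$ be the automorphism acting by $c^j$ on $\mathfrak g_j$. It rescales $e$, so it preserves $\mathfrak u$ and the coset in (F1). Averaging over the $N$-th roots of unity $c$, for large $N$, gives an element $h\in\mathfrak g_0$ of this coset. The degree $-2$ component of the corresponding $f$ also completes the triple, so $f\in\mathfrak g_{-2}$. Thus $z=H-h$ commutes with $\mathfrak s$. It is integral because $H$ and $h$ are integral and commute. Conversely, for any triple and any integral $z$ commuting with it, $h+z$ is a grading with $e\in\mathfrak g_2$.

A block $[p]_k$ of $\mathfrak g$ occupies the degrees $k-p+1,\ k-p+3,\ \dots,\ k+p-1$. On it, $\operatorname{ad}e$ has its kernel in the top degree and its cokernel in the bottom degree. So the grading is good for $e$ exactly when $k-p+1\le0\le k+p-1$ for every block. This proves (a).

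For (b), a good element satisfies $[\mathfrak g_0,e]=\mathfrak g_2$, so its orbit under the centralizer of $H$ is open and dense in $\mathfrak g_2$. We may therefore assume that the two quadruples have the same $e$. By (F1), $h'=\exp(\operatorname{ad}x)h$ for a unique $x\in\mathfrak u$. Every $\gamma(c)$ fixes $h$ and $h'$, hence fixes $x$. So $x\in\mathfrak g_0$, and $\exp(\operatorname{ad}x)$ fixes $e$ and $H$. It therefore carries the first quadruple to the second. ∎

In particular, by (F1), every grading good for $e$ is conjugate under the centralizer of $e$ to some $h+z$ with a triple chosen in advance.

**Corollary 2.** *Conjugacy classes of good gradings correspond bijectively to pairs consisting of a dominant integral $z$ and a nonzero nilpotent orbit of the Levi subalgebra $\mathfrak g^z$, subject to the following condition. For each $k>0$, all Jordan blocks of the orbit on the $k$-eigenspace of $\operatorname{ad}z$ have size greater than $k$. The Dynkin gradings are those with $z=0$.*

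*Proof.* By Proposition 1 we are classifying admissible quadruples. Each integral $z$ has a unique dominant conjugate. The triples in $\mathfrak g^z$, up to the centralizer of $z$, correspond to the nonzero nilpotent orbits of $\mathfrak g^z$. ∎

## 3. Classical algebras

Fix the triple, let $z$ be a semisimple element commuting with it, and write $V=\bigoplus_a[p_a]_{\tau_a}$. By Proposition 1(b), good gradings that are conjugate under $GL(V)$, $Sp(V)$ or $O(V)$, respectively, give the same multiset of blocks. This proves the non-conjugacy assertions in (A) and (B).

**Proof of (A).** We have $\mathfrak g\oplus[1]_0=V\otimes V^*$. By (1), admissibility means that
$$\tau_a-\tau_b\in\mathbb Z,\qquad|\tau_a-\tau_b|\le|p_a-p_b|\qquad\text{for all }a,b.\tag{2}$$
So blocks of equal size have equal shifts. By the triangle inequality, it is then enough to impose (2) for consecutive sizes. ∎

**Proof of (B).** Here $\mathfrak g=\operatorname{Sym}^2V$ for $\mathfrak{sp}$, and $\mathfrak g=\Lambda^2V$ for $\mathfrak{so}$. The summands $[p_a]\otimes[p_b]$ give the conditions
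$$\tau_a+\tau_b\in\mathbb Z,\qquad|\tau_a+\tau_b|\le|p_a-p_b|\qquad(a\ne b).\tag{3}$$
Thus any two blocks of the same size have opposite shifts. If a size occurs at least three times, its shifts are therefore zero. If it occurs once, its shift is zero because $V\cong V^*$. If $p$ occurs twice, its shifts are $\pm t_p$ for some $t_p$.

The remaining summands of $\mathfrak g$ are the squares $\operatorname{Sym}^2[p]$ or $\Lambda^2[p]$ of single blocks, with shifts $\pm2t_p$. By (1) there are three cases.

* If $p$ is odd for $\mathfrak{sp}$, or even for $\mathfrak{so}$, the smallest size in the square is $1$. This forces $t_p=0$.
* If $p>1$ has the other parity, the smallest size is $3$. The condition is $2t_p\in\mathbb Z$ and $|t_p|\le1$.
* If $p=1$ and $\mathfrak g=\mathfrak{so}(V)$, the square is zero.

This gives conditions 1 and 3. Since $e\neq0$, some part $q$ exceeds $1$, and $2t_q\in\mathbb Z$. The integrality requirements are therefore equivalent to condition 2.

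Choose all $t_p\ge0$. What remains of (3) is $t_p+t_q\le|p-q|$ for $p\ne q$. Distinct movable parts differ by at least $2$, so this follows from conditions 1 and 3, unless one of the two parts is a movable $1$. In that case condition 4 is the inequality for the smallest part $q>1$. It implies the others, since $t_1+t_p\le q\le p-1$ for $p>q$.

Finally, for movable $p$ we have $V_p=[p]\otimes M$ with $M$ an orthogonal plane, and $z$ acts on $V_p$ through $\mathfrak{so}(M)$. An element of $\mathfrak{so}(M)$ with eigenvalues $\pm t_p$ exists and is unique up to $O(M)$. So each tuple gives exactly one class. ∎

## 4. Exceptional algebras

We find all the pairs of Corollary 2 with $z\neq0$. Write $z=\sum z_i\omega_i$ in terms of the fundamental coweights, so that $z_i=\alpha_i(z)\in\mathbb Z_{\ge0}$. Call the node $i$ *active* if $z_i>0$.

Fix a node $i$, and let $\mathfrak l$ be the Levi subalgebra obtained by deleting it. For $k\ge1$, the *layer* $N_k$ is the sum of the root spaces whose roots have $\alpha_i$-coefficient $k$. If $i$ is active, then $\mathfrak s\subset\mathfrak g^z\subset\mathfrak l$. Since $z$ is dominant, its eigenvalues on $N_k$ are at least $kz_i$. This gives the main tool.

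> **(∗)** If $i$ is active, every block of $N_k$ has size greater than $kz_i$, and so greater than $k$. If $i$ is the only active node, the condition that all sizes in $N_k$ exceed $kz_i$, for all $k$, is equivalent to admissibility.

We also use the following consequence of (2), applied to a simple factor of $\mathfrak l$.

> **(∗∗)** If $\mathfrak s\subset\mathfrak l$, if $\mathfrak{sl}(X)$ is a factor of $\mathfrak l$, and if all blocks of $X$ have the same size, then no node of this factor is active. This always applies when $\dim X=2$.

### 4.1. A dimension count

Consider the following chains of nodes $\beta_1,\beta_2,\dots$, each starting next to the affine node:
$$G_2:\ 2,1;\qquad F_4:\ 1,2,3;\qquad E_6:\ 2,4;\qquad E_7:\ 1,3,4;\qquad E_8:\ 8,7,6,5,4.$$
The highest root $\theta$ is the fundamental weight attached to $\beta_1$, and its $\beta_j$-coefficient is $j+1$. The top layer $N_{j+1}$ for the node $\beta_j$ is the irreducible $\mathfrak l$-module of highest weight $\theta$. This is the natural module of the $\mathfrak{sl}_j$ with simple roots $\beta_1,\dots,\beta_{j-1}$. So $\dim N_{j+1}=j$, and by (∗) **none of these nodes is active**. This settles $G_2$.

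The layers for the remaining nodes are read from the lists of roots. Below, $X$ and $Y$ are natural modules of factors of type $A$, with $Y$ belonging to the factor $A_1$ or $A_2$. For an orthogonal factor, $V$ is the natural module and $S$ is the spin or a half-spin module. We ignore duals, since all $\mathfrak s$-modules are self-dual.

| $\mathfrak g$ | node | $[\mathfrak l,\mathfrak l]$ | $N_1,\ N_2,\ \dots$ |
|---|---|---|---|
| $F_4$ | 4 | $B_3$ | $S,\ V$ |
| $E_6$ | 1 or 6 | $D_5$ | $S$ |
| $E_6$ | 3 or 5 | $A_4+A_1$ | $\Lambda^2X\otimes Y,\ X$ |
| $E_7$ | 2 | $A_6$ | $\Lambda^3X,\ X$ |
| $E_7$ | 5 | $A_4+A_2$ | $\Lambda^2X\otimes Y,\ X\otimes\Lambda^2Y,\ X\otimes\Lambda^3Y$ |
| $E_7$ | 6 | $D_5+A_1$ | $S\otimes Y,\ V$ |
| $E_7$ | 7 | $E_6$ | $\mathbf{27}$ |
| $E_8$ | 1 | $D_7$ | $S,\ V$ |
| $E_8$ | 2 | $A_7$ | $\Lambda^3X,\ \Lambda^2X,\ X$ |
| $E_8$ | 3 | $A_6+A_1$ | $\Lambda^2X\otimes Y,\ \Lambda^3X,\ X\otimes Y,\ X$ |

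### 4.2. Two character calculations

First, $\Lambda^3[7]$ contains $[1]$. Indeed, five $3$-element subsets of $\{-3,\dots,3\}$ have sum $0$, and only four have sum $1$.

Second, write $M\sim M'$ if two $\mathfrak s$-modules have proportional characters, so that the same sizes occur in both. The character of the full spin module $S(V)$ is proportional to $\prod(q^{a/2}+q^{-a/2})$, where $a$ runs over the positive eigenvalues of $h$ on $V$, with multiplicity. Hence $S(V\oplus V')\sim S(V)\otimes S(V')$, and expanding the product gives:

| $V$ | $[1]$ | $[3]$ | $[5]$ | $[7]$ | $[9]$ | $[11]$ | $U\oplus U$ |
|---|---|---|---|---|---|---|---|
| $S(V)\sim$ | $[1]$ | $[2]$ | $[4]$ | $[7,1]$ | $[11,5]$ | $[16,10,6]$ | $\bigoplus_j\Lambda^jU$ |

In particular $S(V)\supset[1]$ whenever $V$ is a *double* $U\oplus U$. For $D_5$ and $D_7$ the two half-spin modules are dual to each other, so $S\sim S(V)$.

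### 4.3. Types $F_4$ and $E_8$

In each case we assume that the node is active and apply (∗) to the top layer first.

*$F_4$, node 4.* The blocks of $V$ have size at least $3$, so $V=[7]$ by (F3). Then $S\supset[1]$, contradicting (∗). This settles $F_4$.

*$E_8$, node 2.* The blocks of $X$ have size at least $4$, so $X=[8]$ or $[4,4]$. Then $\Lambda^2X\supset[1]$, a contradiction.

*$E_8$, node 3.* The blocks of $X$ have size at least $5$, so $X=[7]$. Then $\Lambda^3X\supset[1]$, a contradiction.

*$E_8$, node 1.* This is now the only possible active node. The blocks of $V$ have size at least $3$, so $V$ is one of
$$[11,3],\quad[9,5],\quad[7,7],\quad[4,4,3,3],\quad[5,3,3,3].$$
The third and fourth are doubles, and the fifth has $S\sim[4]\otimes[2]^{\otimes3}\supset[1]$. For $V=[11,3]$, the smallest size in $S$ is $5$, and $N_2=V$ allows only $z_1=1$. For $V=[9,5]$, the smallest size in $S$ is $2$, which again allows only $z_1=1$. Both satisfy (∗). So $E_8$ has exactly two solutions.

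### 4.4. Type $E_6$

We work up to the diagram symmetry.

*Node 3 or 5 is active.* We may assume it is node 5. The layer $N_2$ forces $X=[5]$. By (∗∗) no other node is active. Now $N_1=[7,3]\otimes Y$ and $N_2=[5]$. The solutions are $Y=[2]$ with $z_5=1$, and $Y=[1,1]$ with $z_5\in\{1,2\}$.

*Exactly one of the nodes 1, 6 is active, and no other.* We may assume it is node 1. The only condition is that all sizes in $S$ exceed $z_1$. Doubles are excluded, which leaves nine orthogonal partitions of $10$:

| $V$ | $S\sim$ | allowed $z_1$ |
|---|---|---|
| $[9,1]$ | $[11,5]$ | $1,2,3,4$ |
| $[7,3]$ | $[8,6,2]$ | $1$ |
| $[7,1^3]$ | $[7,1]$ | none |
| $[5,3,1^2]$ | $[5,3]$ | $1,2$ |
| $[5,2^2,1]$ | $[5,4,4,3]$ | $1,2$ |
| $[5,1^5]$ | $[4]$ | $1,2,3$ |
| $[3^3,1]$ | $[4,2,2]$ | $1$ |
| $[3,2^2,1^3]$ | $[3,2,2,1]$ | none |
| $[3,1^7]$ | $[2]$ | $1$ |

*The active nodes are 1 and 6.* Then $\mathfrak g^z$ has type $D_4$. The root spaces on which $z$ is positive form its three $8$-dimensional modules, with shifts $z_1$, $z_6$ and $z_1+z_6$. By triality we may regard the last one as the natural module $V$. Its blocks have size at least $3$, and it is not a double, so $V=[5,3]$. Both half-spin modules are then $[5,3]$ as well. The only solution is $z_1=z_6=1$.

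This gives $3+14+1=18$ solutions.

### 4.5. Type $E_7$

*Node 2 is active.* The layer $N_2$ forces $X=[7]$ or $[4,3]$. In both cases $\Lambda^3X\supset[1]$, since $\Lambda^3[3]=[1]$. So this does not occur, and only the nodes $5,6,7$ can be active.

*Node 5 is active.* The layer $N_3$ forces $X=[5]$. Then $N_1=[7,3]\otimes Y$, which excludes $Y=[3]$.

If $Y=[1^3]$, then no other node is active by (∗∗), and (∗) holds exactly for $z_5=1$.

Otherwise $Y=[2,1]$. Record the action of $z$ on the layers by letting it act by $0$ on $X$, and with eigenvalues $z_5,\ z_5+z_6,\ z_5+z_6+z_7$ on $Y$. Then $Y=[2]_x\oplus[1]_y$ with $x,y\ge1$, and
$$N_1=[8,6,4,2]_x\oplus[7,3]_y,\qquad N_2=[5]_{2x}\oplus[6,4]_{x+y},\qquad N_3=[5]_{2x+y}.$$
The only blocks of $\mathfrak l$ that can have nonzero shift are $[2]_{\pm(x-y)}$. The layer $N_1$ forces $x=1$ and $y\in\{1,2\}$, and both choices satisfy all the inequalities. They give $z=\omega_5$ and $z=\omega_5+\omega_7$.

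*Node 6 is active and node 5 is not.* By (∗∗), node 6 is the only active node. The layer $N_2$ forces $V=[7,3]$ or $[5,5]$, with $S=[8,6,2]$ or $[7,5,3,1]$ respectively. Since $S\otimes Y$ must not contain $[1]$, we need $Y=[1,1]$ in the first case and $Y=[2]$ in the second. In both cases the smallest size in $N_1$ is $2$, and (∗) holds exactly for $z_6=1$.

*Only node 7 is active.* By (∗) and the next lemma, the solutions are $A_4+A_1$ with $z_7=1$, and $E_6(a_1)$ with $z_7\in\{1,2,3,4\}$.

This gives $3+2+5=10$ solutions.

**Lemma 3.** *Exactly two nilpotent orbits of $E_6$ have no block of size $1$ on $\mathbf{27}$. They are the orbit $A_4+A_1$ (regular in a Levi subalgebra of that type), with blocks $[7,6,5,4,3,2]$, and the subregular orbit $E_6(a_1)$, with blocks $[13,9,5]$.*

*Proof.* Suppose first that $\operatorname{ad}h$ has an odd eigenvalue on $E_6$. Then $(-1)^{\operatorname{ad}h}$ is an inner involution fixing $\mathfrak s$, and we apply (F4). The algebra $\mathfrak{so}_{10}$ has a fixed vector in $\mathbf{27}$, so we must have $\mathfrak s\subset\mathfrak{sl}_6\oplus\mathfrak{sl}_2$. By (1), $\Lambda^2\mathbb F^6$ has no block $[1]$ only if the sizes in $\mathbb F^6$ are odd and distinct. So $\mathbb F^6=[5,1]$, and then $\mathbb F^2=[2]$. This gives the blocks stated. We may take $\mathfrak{sl}_2$ to belong to node 6 and $\mathfrak{sl}_6$ to contain the nodes $1,3,4,2$, so the orbit is $A_4+A_1$.

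Now suppose that all eigenvalues are even, and take $h$ dominant. Since $-h$ is conjugate to $h$, the diagram symmetry $-w_0$ fixes $h$. By (F2), the element $h/2$ has labels $a,b,c,d\in\{0,1\}$ at the nodes $\{1,6\}$, $\{3,5\}$, $4$, $2$ respectively. It lies in the Cartan subalgebra of $F_4$.

The weights of $F_4$ on $\mathbf{27}$ are $0$ (three times) and the short roots. The short roots form a system $D_4$. Its central simple root takes the value $a$ on $h/2$, and its outer simple roots take the values
$$u_1=b,\qquad u_2=b+c,\qquad u_3=b+c+d.$$
So the eigenvalues of $h/2$ on $\mathbf{27}$ are $0,0,0$ and plus or minus the twelve numbers
$$u_1,\ u_2,\ u_3,\qquad a+\sum_{i\in I}u_i\quad(I\subset\{1,2,3\}),\qquad 2a+u_1+u_2+u_3.$$
Let $n_j$ be the multiplicity of the eigenvalue $j$. The number of blocks $[1]$ is $n_0-n_1$. Suppose that $r$ of the $u_i$ equal $0$ and $s$ of them equal $1$, so that $r+s\le3$.

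* If $a=0$ and $r=0$, then $n_0=5$, while $n_1=2s$ is even.
* If $a=0$ and $r\ge1$, then $n_0\ge9$, while $n_1\le s+2^rs+1\le7$.
* If $a=1$, then $n_0=3+2r$ and $n_1=s+2^r$. These agree only for $r=0$, $s=2$.

So $n_0=n_1$ exactly when $(a,b,c,d)=(1,1,0,1)$, which is the subregular orbit by (F2). The twelve numbers are then $1,1,1,2,2,2,3,3,4,4,5,6$, giving the blocks $[13,9,5]$. ∎

## 5. The characteristics

By Corollary 2, Section 4 has classified the non-Dynkin good gradings of the exceptional algebras. It remains to translate the answer into the notation of [EK].

**The name of $e$.** In a factor of type $A$, a block $[p]$ contributes $A_{p-1}$ to the Bala–Carter label. In an orthogonal factor, a pair $[p,p]$ contributes $A_{p-1}$, and a remaining pair $[2m-2j-1,\,2j+1]$ contributes $D_m(a_j)$. Here $D_m(a_0)=D_m$, $D_3=A_3$ and $D_2=2A_1$.

**The labels of $h+z$.** Choose $h$ dominant for $\mathfrak g^z$. Its labels at the inactive nodes are read from the Jordan type, or from (F2) for $E_6(a_1)$. At an active node $i$, the root $\alpha_i$ is the lowest weight of the $\mathfrak g^z$-module generated by its root space. Hence $\alpha_i(h)=1-P$, where $P$ is the largest size in that module. The one exception to this choice is the row marked †, where we reuse the triple of the preceding row.

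**The characteristic.** Apply the simple reflections in the given word from left to right. Reflection $i$ adds the label $a_i$ to each neighbouring label and then replaces $a_i$ by $-a_i$. Labels are listed in the order $(a_1,a_3,a_4,\dots,a_n;a_2)$. For example, the fourth row is
$$(-6,2,2,2,2;2)\xrightarrow{1}(6,-4,2,2,2;2)\xrightarrow{3}(2,4,-2,2,2;2)\xrightarrow{4}(2,2,2,0,2;0).$$

The second column gives $V$ or $X$, followed by $Y$ where present.

| $e$ | Jordan type | $z$ | $h+z$ | word | characteristic |
|---|---|---|---|---|---|
| **Type $E_6$** | | | | | |
| $D_5$ | $[9,1]$ | $\omega_1$ | $(-9,2,2,2,2;2)$ | 1342546 | 21111;2 |
| $D_5$ | $[9,1]$ | $2\omega_1$ | $(-8,2,2,2,2;2)$ | 13425 | 22020;2 |
| $D_5$ | $[9,1]$ | $3\omega_1$ | $(-7,2,2,2,2;2)$ | 13425 | 22111;1 |
| $D_5$ | $[9,1]$ | $4\omega_1$ | $(-6,2,2,2,2;2)$ | 134 | 22202;0 |
| $D_5(a_1)$ | $[7,3]$ | $\omega_1$ | $(-6,2,0,2,2;2)$ | 13425 | 20020;2 |
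| $A_4+A_1$ | $[5],[2]$ | $\omega_5$ | $(2,2,2,-6,2;2)$ | 5465234 | 00202;0 |
| $D_4(a_1)$ | $[5,3,1^2]$ | $\omega_1$ | $(-3,0,2,0,2;0)$ | 134254 | 01101;0 |
| $D_4(a_1)$ | $[5,3,1^2]$ | $2\omega_1$ | $(-2,0,2,0,2;0)$ | 13 | 02002;0 |
| $D_4(a_1)$ | $[5,3]$ | $\omega_1+\omega_6$ | $(-3,2,0,2,-3;2)$ | 1635435 | 11011;0 |
| $A_4$ | $[5],[1^2]$ | $\omega_5$ | $(2,2,2,-5,0;2)$ | 546523423 | 01012;1 |
| $A_4$ | $[5],[1^2]$ | $2\omega_5$ | $(2,2,2,-4,0;2)$ | 5465 | 20022;0 |
| $A_3+A_1$ | $[5,2^2,1]$ | $\omega_1$ | $(-3,1,0,1,2;1)$ | 13425 | 10011;1 |
| $A_3+A_1$ | $[5,2^2,1]$ | $2\omega_1$ | $(-2,1,0,1,2;1)$ | 134 | 10102;0 |
| $A_3$ | $[5,1^5]$ | $\omega_1$ | $(-2,0,0,2,2;0)$ | 1342 | 00002;2 |
| $A_3$ | $[5,1^5]$ | $2\omega_1$ | $(-1,0,0,2,2;0)$ | 1342 | 00012;1 |
| $A_3$ | $[5,1^5]$ | $3\omega_1$ | $(0,0,0,2,2;0)$ | empty | 00022;0 |
| $A_2+2A_1$ | $[3^3,1]$ | $\omega_1$ | $(-2,0,2,0,0;0)$ | 13 | 02000;0 |
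| $2A_1$ | $[3,1^7]$ | $\omega_1$ | $(0,0,0,0,2;0)$ | empty | 00002;0 |
| **Type $E_7$** | | | | | |
| $E_6(a_1)$ | Lemma 3 | $\omega_7$ | $(2,2,0,2,2,-11;2)$ | 765423 145 346 | 201111;1 |
| $E_6(a_1)$ | Lemma 3 | $2\omega_7$ | $(2,2,0,2,2,-10;2)$ | 765423 145 | 200202;2 |
| $E_6(a_1)$ | Lemma 3 | $3\omega_7$ | $(2,2,0,2,2,-9;2)$ | 765423 145 | 110112;2 |
| $E_6(a_1)$ | Lemma 3 | $4\omega_7$ | $(2,2,0,2,2,-8;2)$ | 765423 | 020022;2 |
| $D_5(a_1)$ | $[7,3],[1^2]$ | $\omega_6$ | $(2,2,0,2,-6,0;2)$ | 675645 234231 | 200002;2 |
| $A_4+A_1$ | $[5,5],[2]$ | $\omega_6$ | $(0,2,0,2,-6,2;2)$ | 675645 23143 | 020002;0 |
| $A_4+A_1$ | $[5],[2,1]$ | $\omega_5$ | $(2,2,2,-6,1,1;2)$ | 546756 2345 23143 | 010102;0 |
| $A_4+A_1$ | $[5],[2,1]$ | $\omega_5+\omega_7$ | $(2,2,2,-6,2,0;2)$ | 546756 2345 | 000202;0 |
| $A_4+A_1$ † | Lemma 3 | $\omega_7$ | $(2,2,2,-7,2,0;2)$ | 546756 231456 2314 23145 | 100101;1 |
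| $A_4$ | $[5],[1^3]$ | $\omega_5$ | $(2,2,2,-5,0,0;2)$ | 546756 2345 234231 | 100012;1 |
| **Type $E_8$** | | | | | |
| $D_7(a_1)$ | $[11,3]$ | $\omega_1$ | $(-15,2,0,2,2,2,2;2)$ | 13425678 4567 34256 453 13425678 456 31 | 1100111;1 |
| $D_7(a_2)$ | $[9,5]$ | $\omega_1$ | $(-12,2,0,2,0,2,2;2)$ | 13425678 4567 34256 43 1342567 43 | 0200020;0 |

The first and last columns reproduce the three tables of [EK]. For $E_6$ the agreement is up to the diagram symmetry, as in their statement. For $E_7$ and $E_8$, they print the horizontal row of labels in the opposite order. This completes the proof of (C) and of the theorem. ∎
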